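\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{forest}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Ferns and inverses of quadratic Keller maps]{Ferns and the degree of the inverse of a quadratic Keller map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Wang and Gabber, every quadratic Keller map $F=X-H$ of $\C^N$ has a polynomial inverse of degree at most $2^{N-1}$. We study how this degree depends on the nilpotency index $m$ of the Jacobian matrix of $H$. By cutting the trees of the inversion formula along the path to a leaf, we prove that the degree is at most $2\binom{N+k}{k}$, where $k=\lfloor (m-1)/2\rfloor$. For fixed index it is therefore polynomial in the dimension, and it is also bounded by a polynomial in the rank of the Jacobian matrix alone. The argument does not use Wang's theorem, and gives a proof of it from the fern identities. We then construct maps showing that the bound is sharp up to a factor exponential in $m$ whenever $m\le N\le m^2$: in this range the $k^{\text{th}}$ root of the largest possible degree is comparable to $N/m$. In particular, no bound of the form $C^m$ holds, even for triangular maps.
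\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Computing a power}
We begin with the simplest quadratic maps, where the question studied in this article can already be seen. A map $F=X-H$ is \emph{triangular} if each $H_i$ depends only on $X_1,\ldots,X_{i-1}$. Such a map is a list of instructions: to solve $F(X)=Y$ one computes $X_i=Y_i+H_i(X)$ for $i=1,2,\ldots$ in turn.

Consider first repeated squaring,
\begin{align*}
F=(X_1,\ X_2-X_1^2,\ \ldots,\ X_N-X_{N-1}^2).
\end{align*}
The inverse has degree $2^{N-1}$. Differentiating the instructions, we see that in the expression of $\dd X_N$ in terms of $\dd F_1,\ldots,\dd F_N$, the coefficient of $\dd F_1$ is $2^{N-1}X_1\cdots X_{N-1}$. So each doubling of the degree of $F^{-1}$ raises the degree of the inverse Jacobian matrix $J(F)^{-1}$ by one. It is natural to guess that this is the best possible rate of exchange.

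The guess is far from the truth. The following instructions compute an arbitrary power of a variable $t$, while the differential of the result has coefficients of degree only two.

\begin{proposition}\label{prop:block}
Let $\ell\ge2$, let $t,u_2,\ldots,u_{\ell-1},c,w$ be indeterminates, and write $u_1:=t$. Define
\begin{align}\label{eq:block}
U_j:=u_j-tu_{j-1}\quad(2\le j\le \ell-1),\qquad
C:=c-\sum_{j=1}^{\ell-2}u_ju_{\ell-1-j},\qquad
W:=w-\sum_{j=1}^{\ell-1}u_ju_{\ell-j}+tc.
\end{align}
If $U_2,\ldots,U_{\ell-1},C,W$ all vanish at a point, then $w=t^\ell$ there. Moreover, we have the identity of polynomial one-forms
\begin{align}\label{eq:dw}
\dd w=\dd W-t\,\dd C+2\sum_{j=2}^{\ell-1}u_{\ell-j}\,\dd U_j+\Big(2u_{\ell-1}-c+2\sum_{j=2}^{\ell-1}u_{\ell-j}u_{j-1}\Big)\dd t .
\end{align}
\end{proposition}

\begin{proof}
At a common zero we have $u_j=t^j$ and $c=(\ell-2)t^{\ell-1}$, so that $w=(\ell-1)t^\ell-(\ell-2)t^\ell=t^\ell$. Differentiating the definitions of $C$ and $W$, and shifting the index in the first sum, we obtain
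\begin{align*}
\dd c=\dd C+2\sum_{j=2}^{\ell-1}u_{\ell-j}\,\dd u_{j-1},\qquad
\dd w=\dd W+2\sum_{j=1}^{\ell-1}u_{\ell-j}\,\dd u_j-c\,\dd t-t\,\dd c .
\end{align*}
Substituting the first equation into the second gives
\begin{align*}
\dd w=\dd W-t\,\dd C+(2u_{\ell-1}-c)\,\dd t+2\sum_{j=2}^{\ell-1}u_{\ell-j}\,(\dd u_j-t\,\dd u_{j-1}).
\end{align*}
Since $\dd u_j-t\,\dd u_{j-1}=\dd U_j+u_{j-1}\,\dd t$, this is \eqref{eq:dw}.
\end{proof}

Thus two units of degree in $J(F)^{-1}$, together with $\ell$ new variables, can multiply the degree of $F^{-1}$ by $\ell$. The auxiliary variables $u_j$ have differentials of higher degree, but these do not enter \eqref{eq:dw}, and so they are not passed on when $w$ is fed into further instructions. Using $k$ such blocks with $N/k$ variables each, we may hope for an inverse of degree about $(N/k)^k$ with $J(F)^{-1}$ of degree about $2k$. The purpose of this article is to show that this rate is attained, and that no quadratic Keller map, triangular or not, can do essentially better.

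\subsection{The upper bound}
A \emph{Keller map} is a polynomial map of $\C^N$ whose Jacobian determinant is a non-zero constant. The Jacobian conjecture, which asserted that all Keller maps are invertible, was refuted in dimensions $N\ge3$ by Alp\"oge \cite{alpoge}; see Gao \cite{gao} for an account. By the reduction of Bass, Connell and Wright \cite{BCW}, there are then non-invertible Keller maps of every degree at least three. Degree two is therefore the only non-linear degree in which the conjecture holds in all dimensions, as it does by a theorem of Wang \cite{wang}.

Johnston and Prochno \cite{JP} restated the conjecture as a cancellation property of weighted trees: if certain sums over \emph{ferns} of length $m$ vanish, then so should the sums over all large trees. They pointed out that no combinatorial explanation is known even in the quadratic case, where the statement is true. In particular, it has not been known how the length $m$ of the ferns affects the size of the trees at which cancellation sets in.

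Our first result, Theorem \ref{thm:upper}, addresses both points. We cut each tree along the path to one of its leaves. The fern identities remove all long paths, and this forces a Hankel matrix built from the inverse series to have small rank. It follows that the inverse is a polynomial of degree $O(N^{\lfloor (m-1)/2\rfloor})$ for fixed $m$, in place of the general bound $2^{N-1}$.

\subsection{The lower bound}
Stacking the blocks of Proposition \ref{prop:block} gives Theorem \ref{thm:lower}. Together the two bounds yield our main result, Theorem \ref{thm:order}: for $m\le N\le m^2$, the largest degree of an inverse is
\begin{align*}
(N/m)^{\lfloor (m-1)/2\rfloor}
\end{align*}
up to a factor exponential in $m$. For $N=m^2$ this is $m^{m/2+o(m)}$, much larger than the value $2^{m-1}$ suggested by repeated squaring. We do not determine whether the degree stays bounded when $m$ is fixed and $N\to\infty$. That problem remains open, and is stated as Question \ref{que:free}.

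\subsection{Structure of the paper}
\begin{itemize}
\item In Section \ref{sec:results} we introduce our notation, state the results in full, and compare them with earlier work.
\item Section \ref{sec:applications} contains applications to the evaluation of inverses, to a conjecture of Dru\.zkowski and Rusek, and to subtree shuffling.
\item Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, and Theorems \ref{thm:lower} and \ref{thm:order} in Section \ref{sec:lower}.
\end{itemize}

\section{Main results}\label{sec:results}

\subsection{Quadratic Keller maps and binary trees}\label{sec:trees}
After an affine change of coordinates in the target, every Keller map of degree at most two takes the form
\begin{align}\label{eq:form}
F=X-H,\qquad H(X)=B(X,X),
\end{align}
where $B:\C^N\times\C^N\to\C^N$ is symmetric and bilinear. We write $\Lambda(u)$ for the matrix of $z\mapsto B(u,z)$. It depends linearly on $u$, and the Jacobian matrix of $H$ is $J(H)=2\Lambda(X)$.

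By homogeneity, a map \eqref{eq:form} is a Keller map if and only if $J(H)$ is nilpotent. The least $m$ with $J(H)^m=0$ is the \emph{index} of $F$, and satisfies $1\le m\le N$. Since
\begin{align}\label{eq:neumann}
J(F)^{-1}=\sum_{n\ge0}J(H)^n
\end{align}
and $J(H)^n$ is homogeneous of degree $n$, the index is one more than the degree of $J(F)^{-1}$. By the \emph{rank} of $J(H)$ we mean its rank over the field $\K:=\C(X_1,\ldots,X_N)$.

Let $G=\sum_{n\ge1}G_n$ be the formal inverse of $F$, where $G_n=(G_{1,n},\ldots,G_{N,n})$ is homogeneous of degree $n$. The equation $G=X+B(G,G)$ gives
\begin{align}\label{eq:recursion}
G_1=X,\qquad G_n=\sum_{a=1}^{n-1}B(G_a,G_{n-a})\quad(n\ge2).
\end{align}
Let $\mathbb{B}_n$ be the set of rooted planar binary trees with $n$ leaves. We define the \emph{energy} of a tree recursively. A single leaf has energy $X$, and a tree $\T$ whose root has left and right subtrees $\T_1,\T_2$ has energy $\E(\T):=B(\E(\T_1),\E(\T_2))$. Then \eqref{eq:recursion} reads
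\begin{align}\label{eq:tree}
G_n=\sum_{\T\in\mathbb{B}_n}\E(\T).
\end{align}
This is the quadratic case of the tree inversion formula \cite{BCW,singer,JP}, with the sums over vertex types absorbed into $B$.

A \emph{fern} of length $m$ is a path of length $m$ descending from the root, with a leaf attached at each step. The fern identities of \cite[Lemma 2.8]{JP} are the coefficientwise form of $J(H)^m=0$. In our notation they say that
\begin{align}\label{eq:fern}
\Lambda(u)^m=0
\end{align}
for every vector $u$ with entries in a commutative $\C$-algebra.

\subsection{A polynomial bound}
For $N,m\ge1$ set
\begin{align*}
R(N,m):=\binom{N+\lfloor (m-1)/2\rfloor}{N}+\binom{N+\lfloor m/2\rfloor-1}{N}.
\end{align*}

\begin{thm}\label{thm:upper}
Let $F=X-H$ be of the form \eqref{eq:form} with $J(H)^m=0$. Then the formal inverse $G$ is a polynomial map, and
\begin{align}\label{eq:upperN}
\deg G\le R(N,m).
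\end{align}
Moreover, if $J(H)$ has rank $r$, then in any number of variables
\begin{align}\label{eq:upperr}
\deg G\le (m+1)\binom{r+m-1}{r}.
\end{align}
\end{thm}

The general bound for the inverse of a quadratic automorphism is $2^{N-1}$, which is due to Gabber \cite[Theorem 1.5]{BCW}. Better bounds in terms of the index have been available in special cases. Singer \cite{singer} proved by an analysis of binary trees that $\deg G\le6$ when $m=3$. Wright \cite{wright} proved that $\deg G\le5$ when $m=4$ and $J(H)$ is symmetric. Johnston \cite{johnston} proved that $\deg G\le 2^{p-1}$ when $J(H)$ is \emph{strongly} nilpotent of index $p$, meaning that $\Lambda(u^{(1)})\cdots\Lambda(u^{(p)})=0$ for all $u^{(1)},\ldots,u^{(p)}$. For general maps of any given index $m\ge4$ we know of no earlier bound that is subexponential in $N$.

The first assertion of Theorem \ref{thm:upper} is Wang's theorem, or equivalently the quadratic case of the combinatorial statement in \cite[Section 2.5]{JP}. Our proof does not assume it. We show directly from \eqref{eq:tree} and \eqref{eq:fern} that $G$ is rational and that the relevant Hankel matrices have small rank. One step is not combinatorial: to exclude poles we use the classical argument that a birational Keller map is invertible, which goes back to Keller \cite{keller}.

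Several of the ingredients have close relatives. Our cutting identity, Lemma \ref{lem:cut}, is a tree-level form of the midpoint formula $F(x)-F(x')=J(F)(\frac{x+x'}{2})(x-x')$, on which Oda's short proof of Wang's theorem rests \cite{BCW}. There it is used to prove injectivity. The link between Hankel rank and rationality is Kronecker's \cite{gantmacher}. A passage from an invertible Jacobian matrix to a rational, and then polynomial, inverse also occurs for free variables in the work of Augat \cite{augat}.

\subsection{Maps with inverses of large degree}

\begin{thm}\label{thm:lower}
Let $k\ge1$ and $\ell_1,\ldots,\ell_k\ge2$ be integers, and let $N=1+\ell_1+\cdots+\ell_k$. There is a triangular map $F$ of the form \eqref{eq:form} in $N$ variables, with integer coefficients, whose index is at most
\begin{align*}
\max\Big\{2k+1,\ \max_{1\le i\le k}(\ell_i+2i-3)\Big\},
\end{align*}
and whose inverse satisfies $G_n\ne0$ for $n=\ell_1\ell_2\cdots\ell_k$.
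\end{thm}

The variable $w$ in \eqref{eq:block} is modelled on the familiar stationary expressions for an entry of an inverse matrix, in which two approximate solutions of a linear system are paired so that their first-order errors cancel.

\subsection{The order of growth}
Let $D(N,m)$ be the largest degree of $F^{-1}$ among all maps \eqref{eq:form} in $N$ variables with $J(H)^m=0$. This quantity is non-decreasing in both arguments. The two previous theorems combine to give our main result.

\begin{thm}\label{thm:order}
Let $3\le m\le N\le m^2$, and let $k=\lfloor (m-1)/2\rfloor$. Then
\begin{align*}
\Big(\frac{N}{3m}\Big)^{k}\le D(N,m)\le\Big(\frac{28N}{m}\Big)^{k}.
\end{align*}
The upper bound holds for all $N\ge m$. In particular, if $N/m\to\infty$ with $N\le m^2$, then
\begin{align*}
\log D(N,m)\sim\frac m2\log\frac Nm .
\end{align*}
\end{thm}

For $N$ much larger than $m^2$ our bounds no longer match, and we leave the following question unanswered.

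\begin{que}\label{que:free}
Is $\sup_N D(N,m)$ finite for every $m$?
\end{que}

This is a form of the \emph{generalized Jacobian conjecture for quadratic mappings}, which concerns commutative Engel algebras of arbitrary dimension \cite{BBRY,PZ}. Singer's theorem gives a positive answer for $m\le3$. Our results constrain both possible answers. If the supremum is finite, it grows at least like $m^{m/2+o(m)}$. If it is infinite, then it is approached at most polynomially fast in $N$, and only along maps whose Jacobian matrices have unbounded rank.

\section{A few applications}\label{sec:applications}

\subsection{Small indices and evaluation of the inverse}
For index four, which is the first case not covered by Singer's theorem, \eqref{eq:upperN} gives the linear bound $\deg F^{-1}\le 2N+2$. For indices five and six the bound is quadratic in $N$, and whenever $m=o(N)$ it is $e^{o(N)}$.

Given a point $y\in\C^N$, the recursion \eqref{eq:recursion} produces $G_1(y),\ldots,G_n(y)$ in $O(n^2N^3)$ arithmetic operations. By Theorem \ref{thm:upper}, $F^{-1}(y)$ is the sum of the first $R(N,m)$ of these vectors. So for fixed index, the system $F(x)=y$ can be solved exactly with a number of arithmetic operations polynomial in $N$.

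\subsection{The conjecture of Dru\.zkowski and Rusek}
Dru\.zkowski and Rusek \cite{DR} conjectured that the dimension in Gabber's bound can be replaced by the index. For quadratic maps this would give $\deg F^{-1}\le2^{m-1}$. The conjecture is known to be false: there is a quadratic example of index three whose inverse has degree six \cite[Example 7.4.15]{vdE}, and Yan and de Bondt \cite{YdB} give one of index four whose inverse has degree greater than eight. These examples leave room for an exponential bound with a larger base, which we can now rule out.

\begin{cor}\label{cor:factorial}
For every $k\ge1$ there is a triangular quadratic Keller map in $k^2+3k+1$ variables, of index at most $2k+1$, whose inverse has a non-zero homogeneous component of degree $2^k(k+1)!$. Consequently there is no constant $C$ such that $\deg F^{-1}\le C^m$ for all quadratic Keller maps of index $m$.
\end{cor}

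\begin{proof}
Take $\ell_i=2(k-i)+4$ in Theorem \ref{thm:lower}. Then $\ell_i+2i-3=2k+1$ for every $i$, and the $\ell_i$ are the numbers $4,6,\ldots,2k+2$. Their sum is $k^2+3k$ and their product is $2^k(k+1)!$.
\end{proof}

Triangular maps are strongly nilpotent. So even within the class treated in \cite{johnston}, no exponential bound survives when the strong index is replaced by the ordinary one.

\subsection{Subtree shuffling}
Take a descending path of length $p$ anywhere in a planar binary tree. The trees obtained by permuting the $p$ subtrees that hang off this path form a \emph{length-$p$ shuffle class}. The binary case of the subtree shuffling conjecture of Bisi, Dyszewski, Gantert, Johnston, Prochno and Schmid \cite{BDGJPS} states that, for each $p$ and all sufficiently large $n$, the constant function on $\mathbb{B}_n$ is a linear combination of indicator functions of length-$p$ shuffle classes. We can show that any such threshold must be superexponential in $p$.

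\begin{cor}
Let $k\ge1$ and $n=2^k(k+1)!$. The constant function on $\mathbb{B}_n$ is not a linear combination of indicator functions of shuffle classes of length $2k+1$.
\end{cor}

\begin{proof}
We use the observation, made in \cite{singer,BDGJPS}, that shuffle classes have zero total energy. Let $p=2k+1$, and take the map of Corollary \ref{cor:factorial}. Polarising \eqref{eq:fern} gives
\begin{align*}
\sum_{\sigma}\Lambda(u^{(\sigma(1))})\cdots\Lambda(u^{(\sigma(p))})=0,
\end{align*}
where the sum is over all permutations of $\{1,\ldots,p\}$. Apply this with the $u^{(j)}$ equal to the energies of the subtrees hanging off the path. Every tree of a shuffle class arises from the same number of permutations, and $B$ is bilinear, so the energies of the trees in the class sum to zero. If the constant function were in the span of the indicator functions, then \eqref{eq:tree} would give $G_n=0$, contrary to Corollary \ref{cor:factorial}.
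\end{proof}

\section{Proof of the polynomial bound}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper}. Throughout, $F=X-H$ is of the form \eqref{eq:form} with $J(H)^m=0$, and $k:=\lfloor (m-1)/2\rfloor$. For an indeterminate $s$ we write
\begin{align*}
g(s):=G(sX)=\sum_{n\ge1}G_ns^n ,
\end{align*}
which is a vector with entries in $\C[X][[s]]$.

\subsection{Cutting a tree along a path}

\begin{lemma}\label{lem:cut}
We have the identity of formal power series in $s$ and $t$
\begin{align}\label{eq:cut}
\sum_{a,b\ge0}G_{a+b+1}\,s^at^b=\sum_{h=0}^{m-1}\Lambda\big(g(s)+g(t)\big)^hX .
\end{align}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{forest}
for tree={circle, draw, minimum size=2em, inner sep=1pt}
[$v_0$
  [$\mathcal{S}_1$, rectangle]
  [$v_1$
    [$v_2$
      [$\mathcal{S}_3$, rectangle]
      [$v_3$]
    ]
    [$\mathcal{S}_2$, rectangle]
  ]
]
\end{forest}
\caption{A tree cut along the path to the marked leaf $v_3$. The subtrees $\mathcal{S}_1$ and $\mathcal{S}_3$ hang to the left of the path, and $\mathcal{S}_2$ hangs to the right.}\label{fig:cut}
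\end{figure}

\begin{proof}
By \eqref{eq:tree}, the left-hand side is a sum over planar binary trees $\T$ with one marked leaf. A marked tree contributes $\E(\T)s^at^b$, where $a$ and $b$ count the leaves to the left and to the right of the marked one.

Let $v_0,v_1,\ldots,v_h$ be the path from the root to the marked leaf, and let $\mathcal{S}_j$ be the subtree rooted at the sibling of $v_j$; see Figure \ref{fig:cut}. The marked tree is determined by $h$, the trees $\mathcal{S}_1,\ldots,\mathcal{S}_h$, and the side on which each of them hangs, and all such choices occur exactly once. The subtrees hanging to the left have $a$ leaves in total, and those hanging to the right have $b$. Since $B$ is symmetric,
\begin{align*}
\E(\T)=\Lambda(\E(\mathcal{S}_1))\cdots\Lambda(\E(\mathcal{S}_h))\,X
\end{align*}
whatever the choice of sides.

Summing over the tree $\mathcal{S}_j$ and its side replaces the $j^{\text{th}}$ factor by $\Lambda(g(s))+\Lambda(g(t))=\Lambda(g(s)+g(t))$. Hence the marked trees with a path of length $h$ contribute $\Lambda(g(s)+g(t))^hX$. By \eqref{eq:fern}, this vanishes for $h\ge m$.
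\end{proof}

\subsection{The rank of the Hankel matrices}
For $1\le i\le N$, consider the infinite Hankel matrix
\begin{align*}
\mathsf{H}_i:=\big(G_{i,a+b+1}\big)_{a,b\ge0},
\end{align*}
whose entries we regard as elements of the field $\K$.

\begin{lemma}\label{lem:rank}
The rank of $\mathsf{H}_i$ over $\K$ is at most $R(N,m)$. If $J(H)$ has rank $r$, then the rank of $\mathsf{H}_i$ is also at most $(m+1)\binom{r+m-1}{r}$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be vectors of $N$ indeterminates each. The $i^{\text{th}}$ component of $\sum_{h<m}\Lambda(u+v)^hX$ is a polynomial in $(u,v)$ of total degree at most $m-1$, with coefficients in $\K$. Each of its monomials $u^\alpha v^\beta$ therefore satisfies $|\alpha|\le k$ or $|\beta|\le k'$, where
\begin{align*}
k':=m-2-k=\lfloor m/2\rfloor-1\le k.
\end{align*}
Grouping the monomials accordingly and applying Lemma \ref{lem:cut}, we find polynomials $p_\beta,q_\alpha$ over $\K$ such that
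\begin{align}\label{eq:split}
\sum_{a,b\ge0}G_{i,a+b+1}\,s^at^b=\sum_{|\alpha|\le k}g(s)^\alpha\,q_\alpha(g(t))+\sum_{|\beta|\le k'}p_\beta(g(s))\,g(t)^\beta .
\end{align}
The coefficient matrix of a product $\varphi(s)\psi(t)$ has rank at most one. The right-hand side of \eqref{eq:split} is a sum of $\binom{N+k}{N}+\binom{N+k'}{N}=R(N,m)$ such products, which proves the first claim.

For the second claim, let $\mathcal{W}\subseteq\K[[s]]$ be the $\K$-span of the series $g(s)^\alpha$ with $|\alpha|\le k$. By \eqref{eq:split}, the rank of $\mathsf{H}_i$ is at most $2\dim\mathcal{W}$. Let $\mathcal{V}\subseteq\C[X]$ be the $\C$-span of all products of at most $k$ components of $H$, including the empty product. Since $g(s)=sX+H(g(s))$, every element of $\mathcal{W}$ is a $\K$-linear combination of the series $s^jf(g(s))$ with $0\le j\le k$ and $f\in\mathcal{V}$. Thus $\dim_\K\mathcal{W}\le(k+1)\dim_\C\mathcal{V}$.

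It remains to bound $\dim\mathcal{V}$. The Zariski closure $Z$ of $H(\C^N)$ is irreducible of dimension $r$. Choose a point $z$ at which $J(H)$ has rank $r$, and let $\Pi$ be an affine subspace of dimension $r$ through $z$ whose direction is complementary to the kernel of $J(H)(z)$. The restriction of $H$ to $\Pi$ is an immersion at $z$. Hence the closure of $H(\Pi)$ has dimension $r$, and so equals $Z$.

It follows that a polynomial in $H_1,\ldots,H_N$ which vanishes on $\Pi$ vanishes identically. Restriction to $\Pi$ therefore embeds $\mathcal{V}$ in the space of polynomials of degree at most $2k$ on $\Pi$, and $\dim\mathcal{V}\le\binom{r+2k}{r}$. As $2k\le m-1$, we conclude that
\begin{align*}
\operatorname{rank}\mathsf{H}_i\le2(k+1)\binom{r+2k}{r}\le(m+1)\binom{r+m-1}{r}. &\qedhere
\end{align*}
\end{proof}

\subsection{From finite rank to polynomiality}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
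Fix $i$, and write $\Gamma:=\sum_{n\ge1}G_{i,n}$ for the $i^{\text{th}}$ component of $G$. Let $\rho$ be the rank of $\mathsf{H}_i$, which is finite by Lemma \ref{lem:rank}. It suffices to prove that $\Gamma$ is a polynomial of degree at most $\rho$.

We first show that $\Gamma$ is rational. The columns $0,\ldots,\rho$ of $\mathsf{H}_i$ are linearly dependent over $\K$. Clearing denominators, we obtain polynomials $c_0,\ldots,c_\rho\in\C[X]$, not all zero, with
\begin{align}\label{eq:dependence}
\sum_{b=0}^{\rho}c_b\,G_{i,a+b+1}=0\qquad\text{for all }a\ge0.
\end{align}
Each $G_{i,n}$ is homogeneous of degree $n$. So for any integer $e$, the relations \eqref{eq:dependence} remain true when every $c_b$ is replaced by its homogeneous component of degree $e-b$. Choose $e$ for which these components are not all zero, and make this replacement.

Now $Q:=\sum_bc_b$ is non-zero, because its non-zero summands have distinct degrees. For $a\ge0$, the homogeneous component of $Q\Gamma$ of degree $e+a+1$ is the left-hand side of \eqref{eq:dependence}, and so vanishes. Thus $P:=Q\Gamma$ is a polynomial. Since $\C[[X]]$ is an integral domain, we may cancel common factors and assume that $P$ and $Q$ are coprime.

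Next we show that $Q$ is constant. Substituting $F$ into $P=Q\Gamma$ and using $G\circ F=X$, we obtain the polynomial identity
\begin{align}\label{eq:PQ}
P\circ F=X_i\cdot(Q\circ F).
\end{align}
As $J(H)$ is nilpotent, $\det J(F)=1$, and $F$ is a local biholomorphism at every point. Suppose that $Q$ is not constant. The image of $F$ contains an open set, so $Q\circ F$ is not constant either, and it vanishes at some $z\in\C^N$. The image of $F$ contains an open neighbourhood $V$ of $F(z)$, and by \eqref{eq:PQ} the polynomial $P$ vanishes on $V\cap\{Q=0\}$. This set contains $F(z)$ and has dimension $N-1$. But the common zero set of two coprime polynomials is empty or has dimension at most $N-2$. This contradiction shows that $Q$ is constant, so $\Gamma$ is a polynomial.

Finally, let $D$ be the degree of $\Gamma$. In the submatrix of $\mathsf{H}_i$ with rows and columns $0,\ldots,D-1$, every entry on the antidiagonal equals $G_{i,D}\ne0$, and every entry below the antidiagonal is zero. This submatrix has determinant $\pm G_{i,D}^{\,D}\ne0$. Hence $D\le\rho$, and Lemma \ref{lem:rank} gives \eqref{eq:upperN} and \eqref{eq:upperr}.
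\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

We first record the effect of appending one block \eqref{eq:block} to a triangular map. We then stack several blocks to prove Theorem \ref{thm:lower}, and choose their lengths to prove Theorem \ref{thm:order}.

\subsection{The depth of a variable}
Let $F$ be a Keller map of the form \eqref{eq:form}. For each variable $X_i$ there are unique polynomials $M_{i,j}$ with
\begin{align*}
\dd X_i=\sum_{j=1}^NM_{i,j}\,\dd F_j ,
\end{align*}
namely the entries of the $i^{\text{th}}$ row of $J(F)^{-1}$. We define $\depth(X_i):=\max_j\deg M_{i,j}$. By \eqref{eq:neumann}, we have $J(H)^m=0$ if and only if every variable has depth at most $m-1$.

\begin{lemma}\label{lem:append}
Let $F$ be a triangular map of the form \eqref{eq:form}, and let $t$ be one of its variables, with $\depth(t)\le\delta$. For $\ell\ge2$, let $\widetilde F$ be obtained from $F$ by adjoining the $\ell$ variables $u_2,\ldots,u_{\ell-1},c,w$ and the $\ell$ components $U_2,\ldots,U_{\ell-1},C,W$ of \eqref{eq:block}, in this order. Then $\widetilde F$ is a triangular map of the form \eqref{eq:form}, the old variables keep their depths, and
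\begin{align*}
\depth(u_j)\le\delta+\ell-2,\qquad\depth(c)\le\delta+\ell-2,\qquad\depth(w)\le\delta+2.
\end{align*}
\end{lemma}

\begin{proof}
Each new component is a new variable minus a quadratic form in earlier variables, so $\widetilde F$ is triangular and of the form \eqref{eq:form}. The expressions for the differentials of the old variables remain valid, and by uniqueness their depths are unchanged.

Recall that $u_1=t$. From $\dd u_j=\dd U_j+u_{j-1}\,\dd t+t\,\dd u_{j-1}$ we obtain by induction that
\begin{align*}
\depth(u_j)\le\delta+j-1\qquad(1\le j\le\ell-1).
\end{align*}
The identity $\dd c=\dd C+2\sum_{j=1}^{\ell-2}u_{\ell-1-j}\,\dd u_j$ then gives $\depth(c)\le\delta+\ell-2$. Finally, in \eqref{eq:dw} the coefficients of $\dd W$, $\dd C$ and the $\dd U_j$ have degree at most one, and the coefficient of $\dd t$ has degree at most two. Hence $\depth(w)\le\delta+2$.
\end{proof}

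\subsection{Stacking the blocks}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Start with the identity map in one variable $w_0$, which has depth zero. For $i=1,\ldots,k$ in turn, apply Lemma \ref{lem:append} with $t=w_{i-1}$ and $\ell=\ell_i$, and write $w_i$ for the last of the new variables. The result is a triangular map $F$ of the form \eqref{eq:form}, with integer coefficients, in $1+\ell_1+\cdots+\ell_k$ variables.

By induction $\depth(w_i)\le2i$. The other variables introduced at step $i$ therefore have depth at most $2(i-1)+\ell_i-2$. Since the index is one more than the largest depth, it satisfies the stated bound.

Now let $y\in\C$, and consider the point $F^{-1}(y,0,\ldots,0)$. At this point $w_0=y$ and all the components \eqref{eq:block} of all the blocks vanish. By Proposition \ref{prop:block} we have $w_i=w_{i-1}^{\ell_i}$ for each $i$, so that $w_k=y^n$ with $n=\ell_1\cdots\ell_k$. The last component of $G$ thus restricts to $y^n$ on the first coordinate axis, and so $G_n\ne0$.
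\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Since $m\ge3$, we have $k\ge1$ and $2k+1\le m\le2k+2\le4k$.

For the upper bound we only assume that $N\ge m$. Then $(N+k)/k\le5N/m$, and Theorem \ref{thm:upper} gives
\begin{align*}
D(N,m)\le2\binom{N+k}{k}\le2\Big(\frac{e(N+k)}{k}\Big)^k\le\Big(\frac{10eN}{m}\Big)^k\le\Big(\frac{28N}{m}\Big)^k .
\end{align*}

For the lower bound, let $m\le N\le m^2$ and set
\begin{align*}
\ell:=\min\Big\{\Big\lfloor\frac{N-1}{k}\Big\rfloor,\ 2k+2\Big\},\qquad
\ell_i:=\min\{\ell,\ 2(k-i)+4\}\quad(1\le i\le k).
\end{align*}
Since $N\ge2k+1$, all these numbers are at least two. Moreover $\ell\ge N/m$, because
\begin{align*}
\Big\lfloor\frac{N-1}{k}\Big\rfloor\ge\frac{N-k}{k}\ge\frac{N}{2k}\ge\frac Nm
\qquad\text{and}\qquad 2k+2\ge m\ge\frac Nm .
\end{align*}
We have $1+\sum_i\ell_i\le1+k\ell\le N$ and $\ell_i+2i-3\le2k+1\le m$. So Theorem \ref{thm:lower}, after adjoining variables on which the map acts as the identity, shows that $D(N,m)\ge\ell_1\cdots\ell_k$.

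As $\ell\le2k+2$, both $\ell$ and $2(k-i)+4$ are at least $\ell(k-i+2)/(k+1)$. Using the inequality $(k+1)^k/k!=\prod_{j=1}^k(1+1/j)^j\le e^k$, we obtain
\begin{align*}
D(N,m)\ge\ell^k\,\frac{(k+1)!}{(k+1)^k}\ge\Big(\frac{\ell}{e}\Big)^k\ge\Big(\frac{N}{3m}\Big)^k .
\end{align*}

The two bounds say that $\log D(N,m)=k\log(N/m)+O(k)$. If $N/m\to\infty$ with $N\le m^2$, then $m\to\infty$ and $k\sim m/2$, which gives the last assertion.
\end{proof}

\end{document}
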